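# A short, self-contained proof that alternating sign pentagons and Magog pentagons are equinumerous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangl proved that alternating sign pentagons and Magog pentagons are equinumerous, with one statistic on each side. His proof rests on Fischer's bounded Littlewood identity and on her coefficient formula for alternating sign triangles, both of which have long proofs. We replace the first by a determinant identity that follows from one partial fraction expansion. We derive the second directly from the definition of the triangles. The only enumerative results we quote are the Lindström–Gessel–Viennot lemma and the reflection principle.

## 1. The theorem

An *alternating sign triangle* (AST) of order $n$ [1] is a centred array with rows of lengths $2n-1,2n-3,\dots,1$ from top to bottom and entries in $\{0,\pm1\}$. The non-zero entries alternate in every row and column, every row sums to $1$, and the topmost non-zero entry of a column, if there is one, is $1$.

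Exactly $n$ columns sum to $1$, including the central column. These are the *1-columns*. A 1-column is a *10-column* or an *11-column* according as its bottom entry is $0$ or $1$. Put
$$\rho=1+\#\{\text{11-columns left of the centre}\}+\#\{\text{10-columns right of the centre}\}.$$
Label the non-central columns $0,1,\dots,2n-3$ from left to right. For
$$0\le l\le n-2<r\le 2n-3,\qquad r-l>n-3, \tag{1}$$
an *$(n,l,r)$-alternating sign pentagon* (ASP) is an AST of order $n$ whose non-central 1-columns have labels in $[l,r]$.

A *Magog triangle* of order $n$ is an array $(a_{i,j})_{1\le j\le i\le n}$ of positive integers with
$$a_{i+1,j+1}\le a_{i,j}\le a_{i+1,j},\qquad a_{i,1}\le i .$$
An *$(n,k,d)$-Magog pentagon* is the part of such an array with $j\le k$ and $n-i+2j-1\le d$. In the layout of [10], these cells form the intersection of the top $k$ rows and the first $d$ diagonals. Filling the other cells with $1$ preserves the inequalities. As in [10], we therefore identify the pentagons with the Magog triangles that equal $1$ outside this region. For $k<n$, put
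$$\tau=n+\sum_{j=1}^k(a_{n-1,j}-a_{n,j}).$$

**Theorem (Gangl [10]).** *Assume (1) and $l+r<2n-2$. For every $p$, the number of $(n,l,r)$-ASPs with $\rho=p$ equals the number of $(n,r+2-n,r-l)$-Magog pentagons with $\tau=p$.*

### Previous work

Fischer [6] treated unrestricted triangles. The only proof of the full theorem that I know is Gangl's. Besides a lattice path argument, it uses three results:

- **(a)** Fischer's formula [6] for ASTs with prescribed 1-columns. Her proof uses the operator formula for monotone triangles [2], its extension to truncated triangles [4], and a cyclic rotation identity [3].
- **(b)** Fischer's bounded Littlewood identity [7]. Her proof first establishes an unbounded identity and then runs through several pages of subset expansions. She describes it as "still elementary, but admittedly very complicated".
- **(c)** An antisymmetrizer identity from Zeilberger [13, Subsublemma 1.1.3].

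The more recent generalizations in [8] concern unbounded Littlewood sums.

### What is new

1. Lemma 1 is a determinant identity in two independent sets of variables, which I have not seen in the literature. Its proof is a two-term recursion and one partial fraction expansion. One substitution gives the required case of (b), and another gives (c).
2. Section 5 proves (a) by induction on the rows of the AST, followed by a change of variables. It uses no result from [2, 3, 4].

Sections 2–4 prove the theorem from Gangl's starting point (a), and Section 5 removes that dependence as well.

The outline, which passes from a coefficient formula to determinants and then to paths, is that of Fischer and Gangl. Like theirs, this proof is not bijective. The path encoding in Section 3 is the standard one, also used in [10]. Using two independent sets of variables was suggested by a related antisymmetrizer lemma; see [9, Lemma 1]. The symmetrizer in Section 5 is the known Bethe-ansatz form of the operator formula [5], and the ideas of truncation and rotation there are Fischer's.

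### Notation

Put
$$N=n-1,\qquad M=r-l+1,\qquad C=M+2N-2 .$$
The conditions $r-l>n-3$ and $l+r<2n-2$ become
$$M\ge N,\qquad 2r\le C. \tag{2}$$
Write $\operatorname{Sym}$ and $\operatorname{ASym}$ for the sum and the signed sum over all permutations of the variables. Define
$$\Delta=\prod_{1\le i<j\le N}(X_j-X_i),\qquad B=\prod_{1\le i<j\le N}(1+X_i+X_iX_j),$$
$$\Sigma_M=\sum_{M>k_1>\dots>k_N\ge0}X_1^{k_1}\cdots X_N^{k_N}.$$
Let $\Sigma_\infty$ be the same sum without the upper bound. Finally, define the polynomials
$$g_s(X)=(X+X^2)^{s-1}-X^{C}(X^{-1}+X^{-2})^{s-1}\qquad(1\le s\le N),$$
and put $D=\det\big(g_j(X_i)\big)_{i,j=1}^N$.

## 2. A determinant identity

**Lemma 1.** *For arbitrary integers $M,N\ge0$, with $\operatorname{ASym}$ permuting the pairs of indeterminates $(X_i,y_i)$,*
$$\operatorname{ASym}\Big[\Sigma_M\prod_i(1-X_i)\prod_{i<j}(X_jy_j-y_i)\Big]=\det\Big(y_i^{\,j-1}\big(X_i^{\,j-1}-X_i^M\big)\Big)_{i,j=1}^N .$$

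*Proof.* Both sides are $1$ if $N=0$, and $0$ if $M=0<N$. It suffices to show that for $M,N\ge1$ both satisfy
$$F_M=X_1\cdots X_N\,F_{M-1}+\sum_{i=1}^N(-1)^{N-i}(1-X_i)\,F^{(i)}_{M-1}\prod_{j\ne i}X_j(X_iy_i-y_j), \tag{3}$$
where the superscript $(i)$ means that the variables with index $i$ are omitted.

For the left side, the terms with $k_N>0$ give the first summand. In the terms with $k_N=0$, lower the other exponents by one and sort the permutations by the index $i$ in the last place. This gives the sum over $i$.

For the right side, take new variables $z_1,\dots,z_N$ and expand in partial fractions with respect to $\zeta$:
$$\prod_j\frac{z_j(\zeta-y_j)}{\zeta-z_jy_j}=z_1\cdots z_N+\sum_i\frac{z_iy_i(z_i-1)}{\zeta-z_iy_i}\prod_{j\ne i}\frac{z_j(z_iy_i-y_j)}{z_iy_i-z_jy_j}.$$
Set $\zeta=0$ and multiply by $V=\det\big((z_iy_i)^{j-1}\big)=\prod_{i<j}(z_jy_j-z_iy_i)$. This gives
$$V=z_1\cdots z_N\,V+\sum_i(-1)^{N-i}(1-z_i)\,V^{(i)}\prod_{j\ne i}z_j(z_iy_i-y_j). \tag{4}$$
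The commuting operators $E_{i,M}f=f|_{z_i=X_i}-X_i^M f|_{z_i=1}$ satisfy
$$E_{i,M}(z_if)=X_i\,E_{i,M-1}f,\qquad E_{i,M}\big((1-z_i)f\big)=(1-X_i)\,f|_{z_i=X_i}.$$
By linearity in the rows, $E_{1,M}\cdots E_{N,M}V$ is the determinant in the lemma. Applying $E_{1,M}\cdots E_{N,M}$ to (4) therefore gives (3) for that determinant. ∎

**Corollary 2.** $\operatorname{Sym}[\Sigma_M\,\Delta B]=\operatorname{Sym}[\Sigma_\infty D]$.

*Proof.* Let $\Omega=\prod_i(1-X_i)\prod_{i<j}(X_iX_j-1)$, a symmetric polynomial.

First take $y_i=(1+X_i)/Q_i$ in Lemma 1, where $Q_i=1+X_i+X_i^2$, and multiply both sides by $\prod_iQ_i^{N-1}$. On the left,
$$Q_iQ_j(X_jy_j-y_i)=(X_iX_j-1)(1+X_i+X_iX_j).$$
On the right, the $(i,j)$ entry becomes
$$\pi_j(X_i+X_i^2)-X_i^C\pi_j(X_i^{-1}+X_i^{-2}),\qquad\text{where }\pi_j(Y)=Y^{j-1}(1+Y)^{N-j}.$$
Unitriangular column operations replace each $\pi_j(Y)$ by $Y^{j-1}$. Hence
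$$\Omega\operatorname{ASym}[\Sigma_MB]=D .$$

Next take $y_i=1/(1+X_i)$ in Lemma 1 and let $M\to\infty$, coefficientwise in formal power series. Now $X_jy_j-y_i=y_iy_j(X_iX_j-1)$, and the determinant tends to
$$\prod_{i<j}(X_jy_j-X_iy_i)=\prod_{i<j}y_iy_j(X_j-X_i).$$
Hence $\Omega\operatorname{ASym}[\Sigma_\infty]=\Delta$.

Together these give $\Delta\operatorname{ASym}[\Sigma_MB]=D\operatorname{ASym}[\Sigma_\infty]$. This is the claim, because $\Delta$ and $D$ are antisymmetric. ∎

## 3. Magog pentagons

We use the Lindström–Gessel–Viennot lemma [11, 12] in the following form. Take $N$ sources and $N$ sinks in an acyclic digraph with weighted edges. Suppose that every vertex-disjoint family of paths from the sources to the sinks joins the $s$-th source to the $s$-th sink for all $s$. Then the total weight of these families is the determinant of the matrix of single-path generating functions.

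**Proposition 3.** *The sum of $t^{\tau-1}$ over all $(n,r+2-n,r-l)$-Magog pentagons is*
$$\sum_{0\le e_1<\dots<e_N\le r}[X_1^{e_1}\cdots X_N^{e_N}]\;D\prod_i(t+X_i).$$

*Proof.* Given a Magog triangle, put $\lambda_s(i)=\#\{j:a_{i,j}>n-s\}$ for $1\le s\le N$ and $1\le i\le n$. The defining inequalities become
$$\lambda_s(i)=0\ \text{ for } i\le n-s,\qquad \lambda_s(i+1)-\lambda_s(i)\in\{0,1\},\qquad \lambda_s(i)\le\lambda_{s+1}(i).$$
This is a bijection, with inverse $a_{i,j}=1+\#\{s:\lambda_s(i)\ge j\}$.

The entries greater than $1$ are those with $j\le\lambda_N(i)$. So the triangle is a pentagon of the required shape exactly when
$$\lambda_N(n)\le r+1-N\qquad\text{and}\qquad n-i+2\lambda_N(i)\le M\ \text{ for all } i. \tag{5}$$
The shape imposes the second inequality only when $\lambda_N(i)>0$. When $\lambda_N(i)=0$, it holds because $M\ge N$.

Let path $s$ have height $n-i+2(\lambda_s(i)+s-1)$ at time $i$, for $n-s\le i\le n$. It takes steps $(1,\pm1)$ from $(n-s,3s-2)$ to $(n,2e_s)$, where $e_s=\lambda_s(n)+s-1$. The condition $\lambda_s\le\lambda_{s+1}$ says that path $s$ stays strictly below path $s+1$. Condition (5) says that $e_N\le r$ and that no path exceeds height $C$. Since $\sum_j(a_{i,j}-1)=\sum_s\lambda_s(i)$, we have
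$$\tau-1=N-\sum_s\big(\lambda_s(n)-\lambda_s(n-1)\big).$$
This is the number of paths whose last step goes down. Give those steps weight $t$.

Without the height bound, there are $[X^e](X+X^2)^{s-1}$ paths from $(n-s,3s-2)$ to $(n-1,2e+1)$. The starting height is at most $C$, by (2). Reflection in height $C+1$ replaces $e$ by $C-e$. Thus, if $2e\le C$, the number of these paths that never exceed height $C$ is $[X^e]g_s$. By (2), this applies to every $e\le r$. Appending the last step, the paths to $(n,2e)$ have total weight $[X^e](t+X)g_s$.

Any vertex-disjoint family from these sources keeps its order. Indeed, path $s+1$ has height at least $3s$ when path $s$ starts, and heights at equal times have equal parity. For fixed $e_1<\dots<e_N\le r$, the total weight is therefore
$$\det\big([X^{e_i}](t+X)g_s(X)\big)_{i,s=1}^N=[X_1^{e_1}\cdots X_N^{e_N}]\;D\prod_i(t+X_i).$$
Summing over the endpoints proves the proposition. ∎

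## 4. Proof of the theorem

The next statement is Fischer's formula (a), which we prove in Section 5.

**Proposition 4.** *Let $0\le j_1<\dots<j_N\le 2n-3$. The sum of $t^{\rho-1}$ over the ASTs of order $n$ whose non-central 1-columns have labels $j_1,\dots,j_N$ is*
$$[X_1^{j_1}\cdots X_N^{j_N}]\;\Delta B\prod_i(t+X_i).$$

Multiply Corollary 2 by the symmetric polynomial $\prod_i(t+X_i)$ and take the coefficient of $(X_1\cdots X_N)^r$. This monomial is symmetric, so $\operatorname{Sym}$ only contributes a factor $N!$ on each side. Writing $j_i=r-k_i$ on the left and $e_i=r-k_i$ on the right, we obtain
$$\sum_{l\le j_1<\dots<j_N\le r}[X_1^{j_1}\cdots X_N^{j_N}]\;\Delta B\prod_i(t+X_i)=\sum_{0\le e_1<\dots<e_N\le r}[X_1^{e_1}\cdots X_N^{e_N}]\;D\prod_i(t+X_i).$$
By Proposition 4, the left side is $\sum t^{\rho-1}$ over the ASPs. By Proposition 3, the right side is $\sum t^{\tau-1}$ over the Magog pentagons. Comparing coefficients of $t^{p-1}$ proves the theorem. ∎

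## 5. Proof of Proposition 4

Both sides are polynomials in $t$, so we may take $t\in\mathbb C$.

### 5.1 One row

Let $\beta(x,y)=1-x+xy$. A *word* is a tensor $f_1\otimes\dots\otimes f_m$ over $\mathbb C$ whose *letters* $f_p$ lie in $\mathbb C(x)$. Define a linear map on words by
$$\Psi(f_1\otimes\dots\otimes f_m)=\operatorname{Sym}\Big[\prod_pf_p(x_p)\prod_{p<q}\frac{\beta(x_p,x_q)}{x_q-x_p}\Big],$$
with value $1$ on the empty word. If the letters are Laurent polynomials, then so is this expression, since an antisymmetric Laurent polynomial is divisible by the Vandermonde product. In that case, write $\langle f_1\otimes\dots\otimes f_m\rangle$ for its value at $\mathbf 1=(1,\dots,1)$.

For an integer sequence $\kappa=(\kappa_1,\dots,\kappa_s)$, put $x^\kappa=x^{\kappa_1}\otimes\dots\otimes x^{\kappa_s}$. Write $\mu\prec\kappa$ if $\mu_1<\dots<\mu_{s-1}$ are integers with $\kappa_i\le\mu_i\le\kappa_{i+1}$ for all $i$.

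**Lemma 5.** *Let $U,W$ be possibly empty words whose letters are Laurent polynomials vanishing at $1$. Form $U'$ by dividing each letter of $U$ by $1-x$, and $W'$ by dividing each letter of $W$ by $1-x^{-1}$. If $s\ge1$ and $\kappa_1\le\kappa_2<\dots<\kappa_{s-1}\le\kappa_s$, then*
$$\langle U\otimes x^\kappa\otimes W\rangle=\sum_{\mu\prec\kappa}\langle U'\otimes x^\mu\otimes W'\rangle .$$
*Moreover, $\langle U\otimes W\rangle=0$ unless $U$ and $W$ are both empty.*

*Proof.* Set the last variable of $\Psi$ equal to $1$, and sort the terms by the position that this variable occupies. The letter in that position is evaluated at $1$. Since $\beta(x,1)=1$ and $\beta(1,x)=x$, earlier letters are divided by $1-x$ and later letters by $1-x^{-1}$. Positions in $U$ or $W$ contribute zero, which proves the last assertion.

Put $h_b=x^b/(1-x)$, so that $x^b=h_b-h_{b+1}$ and $x^b/(1-x^{-1})=-h_{b+1}$. The positions in $x^\kappa$ contribute $\Psi(U'\otimes R(\kappa)\otimes W')$, where
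$$R(\kappa)=\sum_{i=1}^s(-1)^{s-i}\,h_{\kappa_1}\otimes\dots\otimes h_{\kappa_{i-1}}\otimes h_{\kappa_{i+1}+1}\otimes\dots\otimes h_{\kappa_s+1}.$$

Consider
$$\theta_b=h_b\otimes h_b-h_b\otimes h_{b+1}+h_{b+1}\otimes h_{b+1}.$$
In positions $p,p+1$, it supplies the factor $h_b(x_p)h_b(x_{p+1})\beta(x_{p+1},x_p)$. This makes the expression inside $\operatorname{Sym}$ antisymmetric in $x_p,x_{p+1}$. So $\Psi$ vanishes on the two-sided ideal generated by the $\theta_b$. It remains to show that, modulo this ideal,
$$I(\kappa):=\sum_{\mu\prec\kappa}x^\mu\equiv R(\kappa).$$

For $s=1$, both sides are the empty word. For $s=2$, both equal $h_{\kappa_1}-h_{\kappa_2+1}$, and this remains true if $\kappa_2=\kappa_1-1$.

For $s\ge3$, write $\kappa=(\alpha,b,c)$. Separating the cases $\mu_{s-1}>b$ and $\mu_{s-1}=b$ gives
$$I(\alpha,b,c)=I(\alpha,b)\otimes(h_{b+1}-h_{c+1})+I(\alpha,b-1)\otimes(h_b-h_{b+1}).$$
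By induction, we may replace $I$ by $R$ on the right. With $h_\alpha=h_{\alpha_1}\otimes\dots\otimes h_{\alpha_{s-2}}$, the definition of $R$ gives $R(\alpha,b')=h_\alpha-R(\alpha)\otimes h_{b'+1}$ for every $b'$. Hence
$$\begin{aligned}I(\alpha,b,c)&\equiv h_\alpha\otimes h_b-R(\alpha,b)\otimes h_{c+1}-R(\alpha)\otimes\theta_b\\&=R(\alpha,b,c)-R(\alpha)\otimes\theta_b\equiv R(\alpha,b,c).\qquad∎\end{aligned}$$

### 5.2 The whole triangle

Give the columns of the AST the coordinates $-N,\dots,N$. Let $S_m$ be the set of columns whose entries in the first $m$ rows sum to $1$. Thus $|S_m|=m$.

Row $m$ occupies $[-w,w]$, where $w=n-m$, and is the difference of the indicator functions of $S_m$ and $S_{m-1}$. Its non-zero entries alternate and sum to $1$ exactly when these sets interlace on $[-w,w]$. So the conditions on consecutive sets are
$$S_{m-1}\setminus[-w,w]=S_m\setminus[-w,w],\qquad S_{m-1}\cap[-w,w]\prec S_m\cap[-w,w]. \tag{6}$$
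The last row is a single $1$. Hence ASTs correspond to chains $\emptyset=S_0,S_1,\dots,S_N$ satisfying (6) with $0\notin S_N$, and $S_N$ is the set of non-central 1-columns. In the weight $t^{\rho-1}$, row $m\le N$ contributes a factor $t$ if $-w\in S_m\setminus S_{m-1}$, and a factor $t$ if $w\in S_m\cap S_{m-1}$.

For $w\ge1$, define
$$\phi_{w,c}=\begin{cases}x^c(1-x)^{-c-w}\big(1+(t-1)x\big),&c\le-w,\\ x^c,&|c|<w,\\ x^c(1-x^{-1})^{c-w}\big(t+(1-t)x^{-1}\big),&c\ge w.\end{cases}$$

**Claim.** *Let $0\le m\le N$ and $w=n-m$. The chains $S_0,\dots,S_m$ satisfying (6) and ending in $\{c_1<\dots<c_m\}\subseteq[-N,N]$ have total weight $\langle\phi_{w,c_1}\otimes\dots\otimes\phi_{w,c_m}\rangle$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. The letters with $|c|>w$ vanish at $1$, and the divisions in Lemma 5 turn them into $\phi_{w+1,c}$. Let $\kappa$ list the $c_i$ in $[-w,w]$. If $\kappa$ is empty, both quantities in the claim are zero. Otherwise, the letters belonging to $\kappa$ are the monomials $x^c$, except for
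$$\phi_{w,-w}=x^{-w}+(t-1)x^{-w+1},\qquad \phi_{w,w}=t\,x^w+(1-t)x^{w-1}.$$
Expand these and apply Lemma 5, whose hypothesis allows the two ends of $\kappa$ to move inwards by one.

Replacing $-w$ by $-w+1$ discards exactly those $\mu\prec\kappa$ that contain $-w$. So if $-w\in\kappa$, then $\mu$ receives the factor $1$ when it contains $-w$, and $t$ otherwise. Likewise, if $w\in\kappa$, then $\mu$ receives the factor $t$ when it contains $w$, and $1$ otherwise. These are the weights of row $m$. Since $x^{\mu_i}=\phi_{w+1,\mu_i}$, the claim follows from (6) and the induction hypothesis. ∎

### 5.3 A change of variables

Let $c_1<\dots<c_N$ be the coordinates of the prescribed 1-columns, and suppose that exactly $\nu$ of them are negative. Their labels are $j_p=N+c_p$ for $p\le\nu$, and $j_p=N-1+c_p$ for $p>\nu$.

For a rational function $G(x_1,\dots,x_N)$ regular at $\mathbf 1$, put
$$\mathcal A(G)=\frac{\operatorname{ASym}G}{\prod_{p<q}(x_q-x_p)}\bigg|_{\mathbf 1}=\oint\!\cdots\!\oint G\prod_{p<q}(x_p-x_q)\prod_p\frac{dx_p}{2\pi\mathrm i\,(x_p-1)^N}, \tag{7}$$
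where the contours are small positively oriented circles about $1$. To see that the two expressions agree, expand $G$ in monomials $\prod_p(x_p-1)^{\alpha_p}$. On such a monomial, both give the sign of $\alpha$ if $\alpha$ is a permutation of $(0,\dots,N-1)$, and zero otherwise.

By the claim, the generating function we want is $\mathcal A(G_0)$, where
$$G_0=\prod_p\phi_{1,c_p}(x_p)\prod_{p<q}\beta(x_p,x_q).$$

For a symmetric polynomial $f$, we have $\mathcal A(fG)=f(\mathbf 1)\mathcal A(G)$. The products $\prod_{q=1}^N\beta(z,x_q)$ and $\prod_{q=1}^N\beta(x_q,z)$ are polynomials in $z$ with symmetric coefficients. At $\mathbf 1$ they equal $1$ and $z^N$, respectively. Taking $z=x_p$ gives
$$\mathcal A\Big(G\prod_q\beta(x_p,x_q)\Big)=\mathcal A(G)=\mathcal A\Big(G\,x_p^{-N}\prod_q\beta(x_q,x_p)\Big).$$
As $\beta(1,1)\ne0$, it follows that $\mathcal A$ is unchanged when its argument is multiplied by
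$$x_p^{-N}\prod_q\frac{\beta(x_q,x_p)}{\beta(x_p,x_q)}.$$
Do this to $G_0$ for each $p\le\nu$. The ratios with $p,q\le\nu$ cancel. The net effect is to insert $x_p^{-N}$ for $p\le\nu$, and to replace $\beta(x_p,x_q)$ by $\beta(x_q,x_p)$ for $p\le\nu<q$.

In the resulting integral (7), substitute
$$x_p=\gamma_p=\frac1{1+X_p}\quad(p\le\nu),\qquad\qquad x_p-1=\gamma_p=\frac1{X_p}\quad(p>\nu).$$
In both cases $dx_p=-\gamma_p^2\,dX_p$. For $p<q\le\nu$ and for $\nu<p<q$,
$$x_p-x_q=\gamma_p\gamma_q(X_q-X_p),\qquad \beta(x_p,x_q)=\gamma_p\gamma_q(1+X_p+X_pX_q).$$
For $p\le\nu<q$, the two factors exchange roles:
$$x_p-x_q=-\gamma_p\gamma_q(1+X_p+X_pX_q),\qquad \beta(x_q,x_p)=\gamma_p\gamma_q(X_q-X_p).$$
So the two-variable factors multiply to $(-1)^{\nu(N-\nu)}\Delta B\prod_p\gamma_p^{2N-2}$.

Also, $\phi_{1,c_p}(x_p)$ equals $X_p^{-c_p-1}(t+X_p)$ for $p\le\nu$, and $X_p^{-c_p}(t+X_p)$ for $p>\nu$. The one-variable factors are therefore
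$$\gamma_p^{2N-2}\,\frac{x_p^{-N}\phi_{1,c_p}(x_p)\,dx_p}{(x_p-1)^N}=(-1)^{N+1}\,\frac{(t+X_p)\,dX_p}{X_p^{\,j_p+1}}\qquad(p\le\nu),$$
$$\gamma_p^{2N-2}\,\frac{\phi_{1,c_p}(x_p)\,dx_p}{(x_p-1)^N}=-\frac{(t+X_p)\,dX_p}{X_p^{\,j_p+1}}\qquad(p>\nu).$$
Each new contour winds once about $0$, positively for $p\le\nu$ and negatively for $p>\nu$. The negative orientation absorbs the minus sign in the second line. The remaining sign is $(-1)^{\nu(N-\nu)+\nu(N+1)}=1$. The integrand is now a Laurent polynomial, and so
$$\mathcal A(G_0)=[X_1^{j_1}\cdots X_N^{j_N}]\;\Delta B\prod_p(t+X_p).$$
This proves Proposition 4 and completes the proof of the theorem. ∎
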